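\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\enc}{enc}

\begin{document}

\title{Randomness complexity of private circuit evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

We ask how many random bits $n$ parties need in order to evaluate a Boolean circuit of size $m$
and depth $D$ with perfect privacy against $t\le(1/2-\epsilon)n$ of them. Canetti, Kushilevitz,
Ostrovsky and Ros\'en showed that $O(t^{2}\log n+(m/n)\,t^{5}\log t)$ bits suffice, and the right
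dependence on $t$ has remained open. We give a protocol that uses $O(t^{2}\log(n/t)+tm/n+t^{2}D/n)$
bits, and we prove that the coefficient $t$ of $m/n$ is optimal. Thus, for large circuits of
average width at least $t$, the worst-case price of a gate is $\Theta(t/n)$ random bits. A second
protocol uses $O(t\log(n/t)+t^{2}m/n)$ bits at any depth. Together with a converse that holds
for every nondegenerate Boolean function, these protocols determine up to constant factors
the randomness complexity of AND, of majority, and of set disjointness and equality on long inputs.

\section{Introduction}

We consider $n$ parties connected by private pairwise channels. Each holds an input of $L$ bits,
and all wish to learn a Boolean function $f$ of the inputs. A passive adversary observes an unknown
set of at most $t$ parties, and must learn nothing beyond their inputs and the value of $f$. Every
function can be computed in this way when $t<n/2$ \cite{bgw}, and AND cannot when $t\ge n/2$
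\cite{ck}. The resource we count is the total number of random bits that the parties draw.

There are two reasons to study this number for general circuits. The standard protocols draw
fresh randomness for each gate, although a small coalition need only witness a small part of
the computation, so one expects large savings. Also, randomness is tied to circuit complexity:
for $t=L=1$, a function can be computed with constantly many random bits exactly when it has
circuits of linear size \cite{kor}.

Our main contribution is to determine the worst-case randomness cost of a gate, for circuits of
average width $m/D\ge t$. Canetti et al. \cite{ckor} introduced the tradeoff between randomness
and $t$ for general circuits, and proved the bound $O(t^{2}\log n+(m/n)t^{5}\log t)$. To our
knowledge this is still the best general bound whose cost per gate decreases with $n$. We replace
$t^{5}\log t$ by the optimal $t$ for wide circuits, and by $t^{2}$ for all circuits. Goyal, Ishai
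and Song \cite{gis} use $O(t^{2}\log m)$ bits, but add helper parties whose number grows with
the circuit. For symmetric functions they come within a polylogarithmic factor of their
$\Omega(t^{2})$ lower bound. The communication-efficient protocols of \cite{dn,gps21,gps22} draw
at least a constant amount of randomness per multiplication gate. Much of the remaining literature
concerns sums: for parity there are an $O(t^{2}\log(n/t))$ protocol \cite{km} and an $\Omega(\log n)$
lower bound, which rises to $\Omega(t\log(n/t))$ for a restricted class of protocols \cite{gr},
and exact costs are known for $t=n-2$ \cite{bdpv} and for long inputs \cite{sun}. The case of AND
with $t=1$ is studied in \cite{koprtv,cr}, and \cite{ru} proves an $\Omega(L)$ lower bound for
set disjointness, which we raise to the optimal $\Omega(tL)$.

Our approach resembles the treatment of limited randomness by Papadopoulos, Czap and Fragouli
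\cite{pcf}, in the different setting of secret transmission over a line of erasure channels. Their
transmitter expands a short random string with a linear code, so that it is charged only for
packets that somebody observes. Their converse follows, for each placement of the eavesdropper,
the randomness that is still hidden from her. We use linear expansion at two levels. At the first,
$2t$ parties expand short seeds. No single seed is long enough to protect the computation, but the
seeds together are. At the second, each wire of the circuit gets a mask that is expanded from one
secret-shared seed. A wire can then pass between two groups of parties as a single symbol, rather
than as $\Theta(t)$ shares.

As a side result, the first level gives a general way to remove the dealer from a protocol with
linear correlated randomness, at a cost governed by what one coalition receives. We use it for both
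of our protocols. The other ingredients are borrowed: distributing gates among small committees
\cite{ckor}, replacing coins by strings of limited independence \cite{km}, masked wire values
\cite{beaver}, packed and algebraic-geometric secret sharing \cite{fy,cc}, extraction of random
sharings and opening to a single party \cite{dn}, assignment of wires to slots by matchings
\cite{gps21}, and batched generation of different linear sharings \cite{gps22}.

Three observations delimit the results. First, the term $tm/n$ is shown to be optimal by functions
with long inputs. We do not claim a matching bound for one-bit inputs and superlinear size, where
an explicit example would imply a superlinear circuit lower bound. Second, we do not know whether
the depth term is necessary. Third, as in \cite{km}, our protocols contain fixed public matrices
whose existence is shown by the probabilistic method.

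Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the results.
Section~\ref{sec:block} develops the building block, and Sections~\ref{sec:wide} and~\ref{sec:any}
give the two protocols. The converse is proved in the Appendices.

\section{\label{sec:model}System model and Notation}

We write $[n]=\{1,\dots,n\}$, and logarithms are binary unless a base is shown. Party $i\in[n]$
has an input $x_{i}\in\{0,1\}^{L}$ and a private tape of independent uniform bits. A protocol has
finitely many synchronous rounds. In each round every party sends every other party a possibly
empty message, determined by its input, its tape and the messages it received earlier. The
\emph{view} of a party consists of its input, its tape and its received messages. Its \emph{record}
$\Pi_{i}$ consists of the messages it sends and receives. The \emph{transcript} is the list of all
messages. A \emph{coalition} is a set of at most $t$ parties; there are at most $(3n/t)^{t}$ coalitions.

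\begin{defn}
A protocol computes $f:(\{0,1\}^{L})^{n}\to\{0,1\}$ \emph{$t$-privately} if every party always
obtains $f(x)$ from its view, and for every coalition $T$ the joint law of the views of $T$ depends
on $x$ only through $x_{T}$ and $f(x)$. Its \emph{cost} is the largest total number of tape bits
read in an execution. The \emph{randomness complexity} $\rho_{t}(f)$ is the least cost of such a protocol.
\end{defn}

\begin{defn}
The function $f$ is \emph{nondegenerate} if, for each party and any two distinct values of its
input, there are inputs of the other parties on which these two values give different outputs.
\end{defn}

For $L=1$ this says that $f$ depends on all its variables. Examples for general $L$ are equality
(are all $x_{i}$ the same?) and set disjointness (do the sets $x_{i}\subseteq[L]$ have empty intersection?).

A \emph{circuit} consists of $nL$ input nodes and of NAND gates with one or two incoming wires;
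a gate with one incoming wire uses it for both arguments. Every node has at most two outgoing wires.
One wire, which leaves a gate, is the output. The size $m$ counts all nodes, so $m\ge nL$, and $D$
is the depth. Any circuit with gates of fan-in two can be put in this form at a constant-factor
cost in size and depth \cite{hkp}.

For vectors over a field, $a*b$ is the coordinatewise product, $a_{I}$ is the restriction to a set
$I$ of coordinates, and $\one$ is the all-ones vector. In all achievability statements we fix
$0<\epsilon<1/2$ and assume
\begin{equation}
2\le t\le(1/2-\epsilon)n.\label{eq:range}
\end{equation}
The constants implied in these statements depend only on $\epsilon$.

\section{\label{sec:main}Main Results}

\subsection{Wide circuits}

\begin{thm}
\label{thm:wide}If $f$ has a circuit of size $m$ and depth $D$, then under (\ref{eq:range}),
\[
\rho_{t}(f)=O\left(t^{2}\log\frac{n}{t}+\frac{tm}{n}+\frac{t^{2}D}{n}\right).
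\]
\end{thm}

The last term is absorbed by the others when $D\le n+m/t$. The protocol is in Section~\ref{sec:wide}.

\subsection{Arbitrary circuits}

\begin{thm}
\label{thm:any}If $f$ has a circuit of size $m$, then under (\ref{eq:range}),
\[
\rho_{t}(f)=O\left(t\log\frac{n}{t}+\frac{t^{2}m}{n}\right).
\]
\end{thm}

This protocol pays more per gate but has a smaller fixed cost. It is in Section~\ref{sec:any}.

\subsection{Lower bound for every nondegenerate function}

\begin{thm}
\label{thm:lower}If $f$ is nondegenerate and $2\le t\le n-2$, then
\[
\rho_{t}(f)\ge\max\left\{ \frac{tL}{8}-\frac{1}{2},\;\left\lfloor \frac{t}{2}\right\rfloor \log\frac{n}{8t},\;\frac{t(t+1)}{2}\right\} .
\]
In particular, $\rho_{t}(f)=\Omega(tL+t\log n+t^{2})$.
\end{thm}

The proof, in Appendices A and B, applies to all protocols, with any number of rounds and any
pattern of communication.

\subsection{Matching cases}

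\begin{cor}
\label{cor:match}Assume (\ref{eq:range}), and let $f$ be nondegenerate with a circuit of size
$O(nL)$ and depth $D$.
\begin{enumerate}
\item If $L\ge t\log(n/t)$ and $D=O(nL/t)$, then $\rho_{t}(f)=\Theta(tL)$.
\item If $L=1$, then $\rho_{t}(f)=\Theta(t^{2}+t\log n)$.
\item For every $L$, if $D=O(n+nL/t)$, then Theorems~\ref{thm:wide} and~\ref{thm:lower} differ
by a factor $O(\log(n/t))$.
\end{enumerate}
\end{cor}
\begin{IEEEproof}
Put $m=O(nL)$ in Theorem~\ref{thm:wide} for parts 1 and 3, and in Theorem~\ref{thm:any} for
part 2, and compare with Theorem~\ref{thm:lower}.
\end{IEEEproof}

Set disjointness and equality have circuits of size $\Theta(nL)$ and depth $O(\log(nL))$, so part 1
applies to them. Since $tL=\Theta(tm/n)$ for these circuits, the term $tm/n$ in
Theorem~\ref{thm:wide} cannot be improved. Part 2 applies to AND, majority and all other nonconstant
symmetric functions, since these have circuits of linear size.

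\section{\label{sec:block}Correlated randomness from short seeds: a building block for circuit evaluation}

Both protocols are easiest to describe when a dealer hands out unlimited linear correlated
randomness. In this section we define that setting and then remove the dealer.

\subsection{The secret sharing scheme}

Let $r$ be the least power of two with $r\ge\max\{256,40/\epsilon\}$, let $q=r^{2}$, and let
$\F=\F_{q}$. This field has constant size and characteristic two. The next lemma is a packed form
of the construction in \cite{cc}.

\begin{lem}
\label{lem:share}Let $k=\lceil\epsilon t/2\rceil$. There are an integer $c\le\min\{n,5t\}$, a subspace
$\C\subseteq\F^{c}$ and a linear map $\pi:\F^{c}\to\F^{k}$ such that:
\begin{itemize}
\item \textbf{P1:} For every $I\subseteq[c]$ with $|I|\le t$, the map $a\mapsto(\pi(a),a_{I})$
takes $\C$ onto $\F^{k}\times\F^{I}$.
\item \textbf{P2:} $\pi(a*b)=\pi(a)*\pi(b)$ for all $a,b\in\C$.
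\end{itemize}
\end{lem}
\begin{IEEEproof}
Garcia and Stichtenoth \cite{gs} construct function fields $K_{1}\subset K_{2}\subset\cdots$
over $\F$ such that $K_{1}$ is rational, each $K_{j+1}/K_{j}$ is Galois of degree $r$, the genus of
$K_{j}$ is at most $r^{j}$, and $r^{2}-r$ rational places of $K_{1}$ split completely in every $K_{j}$.
As in \cite{ballet}, refine each step into steps of degree two. An intermediate field of index $2^{a}$
in $K_{j}$ has at least $(r-1)\nu$ rational places, where $\nu=r^{j}/2^{a}$, and genus at most $\nu$
by the Riemann--Hurwitz formula. Every power of two $\nu\ge r$ arises in this way.

If $\epsilon t/2<r$, take $K_{1}$, which has $r^{2}+1>20t$ rational places. Otherwise take the field
for the largest power of two $\nu\le\epsilon t/2$, which has more than $(r-1)\epsilon t/4>9t$ rational
places. In both cases the genus $g$ is at most $\epsilon t/2$. Put $\Delta=2g+k+t-1$ and $c=2\Delta+1$.
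Then $k\le t$ and $c<5t$. If $\epsilon t\le2$, then $g=0$, $k=1$ and $c=2t+1\le n$. Otherwise
$c\le2t+4\epsilon t\le n$.

Choose distinct rational places: a place $P_{\infty}$, $k$ secret places and $c$ share places. A nonzero
function in the Riemann--Roch space $\mathcal{L}(2\Delta P_{\infty})$ has fewer than $c$ zeros. Hence
there is a linear map $\pi$ that takes the values of any function of this space at the share places
to its values at the secret places. Let $\C$ consist of the values of the functions of
$\mathcal{L}(\Delta P_{\infty})$ at the share places. Then P2 holds. Removing at most $k+t$ places from
$\Delta P_{\infty}$ leaves degree at least $2g-1$, so the Riemann--Roch theorem gives P1.
\end{IEEEproof}

Fix a linear map $\enc:\F^{k}\to\C$ with $\pi(\enc(y))=y$. We will use two consequences of P1, for
$|I|\le t$. If $a$ is uniform on $\C$, then $\pi(a)$ and $a_{I}$ are independent and uniform. If $R$ is
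uniform on $\F^{c}$, then $\pi(R)$ is uniform given $R_{I}$.

Form $\lfloor n/c\rfloor\ge n/(2c)$ disjoint \emph{committees} of $c$ parties, and number the
\emph{positions} in each committee from $1$ to $c$. A committee \emph{holds} a word of $\F^{c}$ if its
member in position $i$ knows coordinate $i$. It \emph{sends} the word to a party by having each member
send its coordinate. For a coalition $T$, let $I=I(T)$ be the set of positions that are occupied by a
member of $T$ in some committee. Then $|I|\le t$.

\subsection{Protocols with a dealer}

A \emph{kit} is a random tuple of at most four words of $\F^{c}$, uniform on a fixed linear subspace
and held by one committee. Different kits may use different subspaces. A \emph{global word} is a
uniform word of $\C$ that is held by every committee.

\begin{defn}
\label{def:dealer}A \emph{dealer protocol of load $\lambda\ge1$} for $f$ starts from independent kits
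and global words, uses no other randomness, sends symbols of $\F$ on a fixed schedule, and always
gives $f(x)$ to every party. It must satisfy the following.
\begin{itemize}
\item \textbf{D1:} There are at most $t\lambda$ global words and at most $t\lambda$ kits per committee,
and each party receives at most $t\lambda$ symbols.
\item \textbf{D2:} Each symbol sent is a function of $x$ and of at most three fixed linear forms in
the kits and global words.
\item \textbf{D3:} For each coalition $T$, given the coordinates in $I(T)$ of all kits and global words,
the law of the symbols received by $T$ depends on $x$ only through $x_{T}$ and $f(x)$.
\end{itemize}
\end{defn}

\begin{thm}
\label{thm:compile}If $f$ has a dealer protocol of load $\lambda$, then
$\rho_{t}(f)=O(t^{2}\lambda+t\log(n/t))$.
\end{thm}

The rest of this section proves Theorem~\ref{thm:compile}.

\subsection{Expansion of the seeds}

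Parties $1,\dots,2t$ are the \emph{sources}. Let $e=\lceil t/4\rceil$. Fix an $e\times2t$ matrix $E$
over $\F$ such that $yE$ has weight at least $w=\lceil3t/2\rceil$ for every $y\ne0$. It exists because,
for a uniform matrix, the expected number of violating $y$ is less than
\[
q^{e}\,2^{2t}q^{w-1-2t}\le2^{2t}q^{-(t-1)/4}\le1,
\]
where we used $q\ge2^{16}$ and $t\ge2$.

Source $j$ will produce a vector $W_{j}$ in a finite $\F$-vector space $V$, and the parties will work with
\begin{equation}
Z=(Z_{1},\dots,Z_{e}),\qquad Z_{h}=\sum_{j=1}^{2t}E_{hj}W_{j}.\label{eq:Z}
\end{equation}
A coalition sees a few linear forms in each $W_{j}$, and the rest of its view depends on many linear
forms in $Z$. The next lemma charges each seed in full for the former, but only for a fraction $2/t$
of the latter.

\begin{lem}
\label{lem:expand}For each coalition $T$, let $\A_{T}$ be a space of linear forms on $V$ of dimension
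at most $\alpha$, and let $\B_{T}$ be a space of linear forms on $V^{e}$ of dimension at most $\beta$.
Let $\Omega_{T}$ consist of $W_{j}$ for the sources $j\in T$, and of $\phi(W_{j})$ for all other sources
and all $\phi\in\A_{T}$. Put
\[
\ell=\alpha+1+\left\lceil 2\beta/t+2\log_{q}(3n/t)\right\rceil .
\]
There are linear maps $G_{j}:\F^{\ell}\to V$ with the following property. Let $W_{j}=G_{j}U_{j}$ for
independent uniform seeds $U_{j}\in\F^{\ell}$. Then, for every $T$ and every possible value of $\Omega_{T}$,
the conditional law of $(\mu(Z))_{\mu\in\B_{T}}$ is the same as when the $W_{j}$ are independent and uniform on $V$.
\end{lem}
\begin{IEEEproof}
The law of a random vector over $\F$ is determined by the laws of its linear forms, so it is enough to
treat each $\mu=(\mu_{1},\dots,\mu_{e})\in\B_{T}$ separately. We have
\[
\mu(Z)=\sum_{j}\psi_{j}(W_{j}),\qquad\psi_{j}=\sum_{h}E_{hj}\mu_{h}.
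\]
If every $\mu_{h}$ lies in $\A_{T}$, then $\mu(Z)$ is the same function of $\Omega_{T}$ in both experiments.

Otherwise, choose a linear functional $\chi$ on $V^{*}$ that vanishes on $\A_{T}$ but not on all the $\mu_{h}$.
The vector $(\chi(\psi_{j}))_{j}$ equals $yE$ with $y\ne0$. Hence $\psi_{j}\notin\A_{T}$ for at least $t/2$
sources $j\notin T$; call these sources useful. In both experiments the $W_{j}$ remain independent given
$\Omega_{T}$. With uniform $W_{j}$, any useful source makes $\mu(Z)$ conditionally uniform. With seeds, the
same is true provided that some useful source satisfies
\begin{equation}
(\psi_{j}-\phi)\circ G_{j}\ne0\quad\text{for all }\phi\in\A_{T}.\label{eq:good}
\end{equation}
Choose the $G_{j}$ independently and uniformly. A useful source violates (\ref{eq:good}) with probability
at most $q^{\alpha-\ell}$. The probability that for some $T$ and $\mu$ all useful sources violate it is
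therefore at most
\[
(3n/t)^{t}\,q^{\beta}\,q^{-(\ell-\alpha)t/2}<1.
\]
Fix maps for which this does not happen.
\end{IEEEproof}

\subsection{Removing the dealer}

\subsubsection{Sources with unlimited randomness}

A \emph{pair} is an element $(a,o)$ of $\C\times\ker\pi$. Choose an integer $p=O(\lambda)$ with
$ep\ge\max\{t\lambda,4c\lceil t\lambda/k\rceil\}$. An element of $V$ consists of $p$ pairs for each committee
and $p$ global pairs. For now, each source $j$ draws $W_{j}$ uniformly from $V$. It sends the member in
position $i$ of each committee the $i$th coordinates of that committee's pairs and of the global pairs.
The members apply (\ref{eq:Z}) locally. Each committee then holds $ep$ pairs of its own and $ep$ global
pairs. The first components of the global pairs serve as the global words.

Kits are formed $k$ at a time, by the method of \cite{gps22}. A batch uses $4c$ of the committee's pairs
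$(a^{l},o^{l})$, $l\in[4c]$. The subspace of kit $h\in[k]$ is the image of a linear map on $\F^{4c}$, and we
define the kit as the image of $(\pi(a^{l})_{h})_{l\in[4c]}$. A kit has at most $4c$ entries. Fix one of them,
belonging to position $i$. Its values in the $k$ kits form a vector $\sum_{l}\gamma^{l}*\pi(a^{l})$, with
public coefficients $\gamma^{l}\in\F^{k}$. The committee sends its member in position $i$ the word
\begin{equation}
\sum_{l}\enc(\gamma^{l})*a^{l}+o,\label{eq:deliver}
\end{equation}
where $o$ is a different one of the $o^{l}$ for each entry. By P2, the member recovers the $k$ values by
applying $\pi$. Finally, the parties run the dealer protocol.

This protocol is $t$-private. Give $T$ the vectors of its own sources and the coordinates in $I$ of all the
$W_{j}$. The columns of $E$ outside $T$ have rank $e$, because $w>t$. So, given this information, all words
$a$ and $o$ in $Z$ are independent and uniform subject to their coordinates in $I$. By P1, the vectors
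$\pi(a^{l})$ are independent and uniform, so the kits have their prescribed law. Because its $o$ is used only
once, a word (\ref{eq:deliver}) is uniform subject to its coordinates in $I$, which are already known, and
its image under $\pi$. Giving $T$ all such words addressed to positions in $I$ therefore reveals exactly the
kit entries in these positions. At this point the kits and global words have the conditional law that
appears in D3, and nothing given to $T$ has depended on $x$. Privacy follows from D3.

\subsubsection{Sources with limited randomness}

Let $\A_{T}$ be spanned by the coordinates that a source sends to the members of $T$, so that
$\alpha=4pt=O(t\lambda)$ suffices. After this first round, $T$ receives $O(t^{2}\lambda)$ symbols. The kits,
the global words and the words (\ref{eq:deliver}) are linear in $Z$. By D2, the later symbols received by $T$
are thus a fixed function of $x$ and of $\beta=O(t^{2}\lambda)$ linear forms in $Z$. Let $\B_{T}$ be their span.

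Now let source $j$ use $W_{j}=G_{j}U_{j}$, as in Lemma~\ref{lem:expand}. The output is still correct, since it
is correct for all values of the $W_{j}$. The seeds of $T$ and the variable $\Omega_{T}$, which contains the
first-round messages to $T$, have a law that does not depend on $x$. The seeds of $T$ affect the execution only
through $\Omega_{T}$. Given $\Omega_{T}$, the later symbols received by $T$ have the same law as with unlimited
randomness, and that law depends on $x$ only through $x_{T}$ and $f(x)$. The protocol is therefore $t$-private.
Its cost is
\[
2t\ell\log q=O\left(t\alpha+\beta+t\log(n/t)\right)=O\left(t^{2}\lambda+t\log(n/t)\right),
\]
which proves Theorem~\ref{thm:compile}.

\section{\label{sec:wide}Wide circuits}

We now prove Theorem~\ref{thm:wide}. If $k=1$, then $t\le2/\epsilon$ and the bound follows from
Theorem~\ref{thm:any}, so assume $k\ge2$.

A committee can evaluate $\Theta(t)$ gates at once, with a constant number of symbols per member. The difficulty
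is that the arguments of these gates may come from $\Theta(t)$ different committees, and transferring a sharing
from each would lose a factor $t$. We transfer masked values instead, with masks whose sharings every committee
can compute without communication.

\subsection{Blocks and masks}

Split the gates of each depth, and the input nodes of each party, into as few \emph{blocks} of at most
$\lfloor k/2\rfloor$ nodes as possible. There are at most $3m/k+D$ gate blocks, and each party has at most
$3L/k+1$ input blocks. Give each block a \emph{leader}. An input block is led by its owner, and the gate blocks
are spread evenly over the $n$ parties. Each party then leads at most $b$ blocks, for an integer
\[
b=O\left(1+\frac{m}{nt}+\frac{D}{n}\right).
\]
Also spread all blocks evenly over the committees, so that each committee serves at most $2cb$ blocks.

Consider the bipartite multigraph with one edge for each wire, joining a left copy of the block that the wire
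leaves to a right copy of the block that it enters. The output wire enters a dummy vertex. All degrees are at
most $k$, so by K\"onig's edge-coloring theorem the wires can be colored with $[k]$ so that the wires entering
any block have distinct colors, and so do the wires leaving it.

Take global words $s^{1},\dots,s^{J}$. For each color $h$ put
$\sigma_{h}=(\pi(s^{1})_{h},\dots,\pi(s^{J})_{h})\in\F^{J}$. Each wire $v$ has a public vector $g_{v}\in\F^{J}$.
If $v$ has color $h$, its \emph{mask} is $\langle g_{v},\sigma_{h}\rangle$, and its \emph{masked value} is its bit
plus its mask. The output wire has $g_{v}=0$.

Call any other wire \emph{exposed} to $T$ if it enters or leaves a block whose leader is in $T$. At most $2tb$ wires
of each color are exposed. We require that
\begin{equation}
\text{for all }T\text{ and }h,\text{ the vectors }g_{v}\text{ of the exposed wires of color }h\text{ are linearly independent.}\label{eq:indep}
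\end{equation}
Independent uniform vectors violate (\ref{eq:indep}) with probability at most $k(3n/t)^{t}q^{2tb-J}$.
We can therefore fix suitable vectors with $J=O(tb+t\log(n/t))$.

\subsection{The algorithm}

The input blocks are processed first, and then the gate blocks in order of depth. Consider one block. We index
its incoming and outgoing wires by color, and put zero at unused colors. Let $\xi,\zeta\in\F^{k}$ be the bits on
its incoming and outgoing wires. Then
\[
\zeta=\theta+(\Lambda\xi)*(\Lambda'\xi).
\]
For a gate block, the public matrices $\Lambda,\Lambda'$ select the two arguments of the gate that drives each
outgoing wire, and $\theta$ has a one at each outgoing color. For an input block, $\xi=0$, $\Lambda=\Lambda'=0$,
and $\theta$ consists of input bits of the leader. In both cases the leader knows $\theta$.

Let $\gamma^{l}\in\F^{k}$ list the $l$th entries of the vectors $g_{v}$ of the incoming wires, and put
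\[
u=\sum_{l=1}^{J}\enc(\gamma^{l})*s^{l}.
\]
The committee holds $u$, and by P2 the vector $\pi(u)$ lists the incoming masks. Define $u'$ in the same way for
the outgoing wires. The kit of the block is uniform on
\[
\left\{ (R,A,B,O)\in\F^{c}\times\C\times\C\times\ker\pi:\;\pi(A)=\Lambda\pi(R),\;\pi(B)=\Lambda'\pi(R)\right\} .
\]
The leader starts with the incoming masked values $\xi+\pi(u)$.
\begin{enumerate}
\item The committee sends $u+R$ to the leader, who computes $\eta=\xi+\pi(R)$.
\item The leader sends each member its coordinates of $\enc(\Lambda\eta)$ and $\enc(\Lambda'\eta)$. The committee
now holds the words $P=\enc(\Lambda\eta)+A$ and $Q=\enc(\Lambda'\eta)+B$ of $\C$. They satisfy $\pi(P)=\Lambda\xi$
and $\pi(Q)=\Lambda'\xi$.
\item The committee sends $P*Q+u'+O$ to the leader. The leader applies $\pi$ and adds $\theta$, and by P2 obtains
the outgoing masked values $\zeta+\pi(u')$.
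\item The leader sends each masked value to the leader of the block that its wire enters. The value of the output
wire, which is $f(x)$, is sent to everybody.
\end{enumerate}

\subsection{Analysis of the algorithm}

\textbf{D1.} A party receives at most $2c+k$ symbols for each block it leads, two for each block its committee serves,
and the output. This is $O(tb)$ in total. There are $O(tb)$ kits per committee and $J$ global words. So D1 holds with
$\lambda=O(b+\log(n/t))$.

\textbf{D2.} The vectors $\xi$ and $\zeta$ are functions of $x$ alone. Hence each symbol of steps 1, 2 and 4, and each
coordinate of $P$ and $Q$, is a function of $x$ plus one linear form in the kit and the global words. A symbol of step 3
depends on three forms: those of $P_{i}$ and $Q_{i}$, and $u'_{i}+O_{i}$.

\textbf{D3.} Fix $T$ and $x$, and condition on the coordinates in $I$ of all kits and global words; call these the known
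coordinates. By P1, the vectors $\sigma_{1},\dots,\sigma_{k}$ are still independent and uniform. By (\ref{eq:indep}), the
list $Y$ of masked values of the exposed wires is uniform, whatever $x$ is. In step 4, $T$ receives only entries of $Y$
and $f(x)$.

Now condition also on the global words in full. This fixes $Y$, and all words $u,u'$. The messages of steps 1 to 3 in a block
then depend only on its own kit, so different blocks are independent. By P1, $(A_{I},B_{I})$ is independent of $R$, so the
coordinates of $R$ outside $I$ are still uniform. There are two cases.
\begin{itemize}
\item The leader is not in $T$. Then $T$ receives only fixed functions of $\eta$. This vector is uniform, since $\pi(R)$ is.
\item The leader is in $T$. The word $u+R$ is uniform subject to its coordinates in $I$, which the known coordinates
determine. This word and $Y$ determine $\eta$, and hence the messages of step 2. Given $R,A,B$, the word $O$ makes
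$P*Q+u'+O$ uniform subject to its coordinates in $I$ and its image under $\pi$. The former are determined by $\eta$ and
the known coordinates. The latter is $\theta+\zeta+\pi(u')$, which is determined by $x_{T}$, $Y$ and $f(x)$.
\end{itemize}
In both cases the conditional law of what $T$ receives depends only on the known coordinates, $Y$, $x_{T}$ and $f(x)$.
Since $Y$ is uniform, D3 follows.

Theorem~\ref{thm:compile} now gives cost $O(t^{2}b+t^{2}\log(n/t))$, which is the bound of Theorem~\ref{thm:wide}.

\section{\label{sec:any}Arbitrary circuits}

To prove Theorem~\ref{thm:any} we evaluate one node at a time and transfer sharings directly. No global words are needed,
which removes the term $t^{2}\log(n/t)$.

Assign leaders and committees to single nodes, in the way they were assigned to blocks. Each party leads $O(m/n)$ nodes and
each committee serves $O(tm/n)$ nodes. The kit of a node is uniform on $\{(R,A)\in\F^{c}\times\C:\pi(A)=\pi(R)\}$, except that
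the kit of the output gate is a uniform $R\in\ker\pi$. We discard gates that do not lead to the output, and process the nodes
in topological order. For each node other than the output gate, with value $z$, its committee will hold a word of $\C$ whose
image under $\pi$ is $z\one$.
\begin{enumerate}
\item At a gate, the committee receives the words $P,Q$ of its arguments, each coordinate from the party in the same position
of the committee that holds it. At an input node, put $P=Q=0$.
\item The committee sends $P*Q+R$ to the leader. The leader applies $\pi$, and adds $\one$ at a gate or $z\one$ at an input
node. By P2, it obtains $\eta=z\one+\pi(R)$.
\item At the output gate $\eta=f(x)\one$, and the leader announces $f(x)$. At any other node, the leader sends each member its
coordinate of $\enc(\eta)$, and the word of the node is $\enc(\eta)+A$.
\end{enumerate}

Each party receives $O(tm/n)$ symbols, so D1 holds with $\lambda=O(m/n)$. The word of a node is $\enc(z\one)+\enc(\pi(R))+A$.
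Each of its coordinates is a function of $x$ plus one linear form, and D2 follows.

For D3, condition on the coordinates in $I$ of all kits. At each node other than the output gate, give $T$ the word $P*Q+R$
if the leader is in $T$, and the vector $\eta$ otherwise. In both cases $T$ knows $\eta$. It can therefore compute the coordinates
in $I$ of the word of every such node, and all the symbols it receives there. Given the kits of the earlier nodes, $R$ is uniform
outside $I$ by P1. Hence what we give is either a word that is uniform subject to coordinates in $I$ that $T$ can already compute,
or a uniform vector. At the output gate, $P*Q+R$ is uniform subject to its coordinates in $I$ and its image $(1+f(x))\one$. None
of these laws involves $x$ except through $x_{T}$ and $f(x)$, so D3 holds. Theorem~\ref{thm:compile} now gives Theorem~\ref{thm:any}.

\paragraph*{Extensions}

Suppose $L=1$ and helper parties are allowed, as in \cite{gis}. Add parties whose inputs are ignored until there are
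$\max\{m,3t\}$ parties. Theorem~\ref{thm:any} then gives cost $O(t^{2}+t\log m)$ for every circuit of size $m$, in place of
$O(t^{2}\log m)$.

\appendices

\section*{Appendix A}

This appendix contains the four lemmas used for Theorem~\ref{thm:lower}. Throughout both appendices, $f$ is nondegenerate
and we fix a $t$-private protocol for $f$ of cost $\rho$. On any one input it has at most $2^{\rho}$ transcripts.

The first lemma is a cut-and-paste argument in the style of \cite{ck}.

\begin{lem}
\label{lem:record}The record of a party determines its input.
\end{lem}
\begin{IEEEproof}
Suppose party $a$ has the same record $\tau$ in two executions, with inputs $x_{a}\ne x'_{a}$ and tapes $\omega,\omega'$.
In any execution where $a$ has record $\tau$, we may replace its input and tape by $(x_{a},\omega)$ or by $(x'_{a},\omega')$.
By induction on the rounds, the transcript does not change, and neither does the output of the other parties.

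Applying this to the first execution, we find that $\tau$ occurs with both $x_{a}$ and $x'_{a}$ together with a common output $z$.
Choose inputs $y$ of the other parties with $f(x_{a},y)\ne f(x'_{a},y)$. One of these values is $z$, say the first. By privacy
against $\{a\}$, the record $\tau$ occurs on the input $(x_{a},y)$. Replacing again gives $f(x'_{a},y)=z$, a contradiction.
\end{IEEEproof}

Next we find a set of parties whose records take many values while their inputs and the output stay fixed.

\begin{lem}
\label{lem:cut}There are $S\subseteq[n]$, inputs $y_{S}$ and a bit $z$ with the following property. Let $\U$ be the set of values
of $\Pi_{S}=(\Pi_{i})_{i\in S}$ in the executions with $x_{S}=y_{S}$ and $f(x)=z$. Then $\log|\U|\ge nL/4-1$.
\end{lem}
\begin{IEEEproof}
Fix all tapes and let the input $X$ be uniform. List the messages $M_{1},M_{2},\dots$ in order of rounds, including the empty ones,
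so that each has a fixed sender and receiver. By Lemma~\ref{lem:record} the transcript determines $X$, so
\[
\sum_{j}H(M_{j}\mid M^{j-1})=nL.
\]
An input produces a given prefix $M^{j-1}$ exactly when each party, fed its incoming messages in the prefix, produces its outgoing
ones. This is a separate condition on each $X_{i}$, so the $X_{i}$ are independent given $M^{j-1}$. Also, $M_{j}$ is a function of
$M^{j-1}$ and its sender's input. Let $\mathcal{J}(S)$ index the messages with sender outside $S$ and receiver in $S$. Then
\begin{align*}
H(\Pi_{S}\mid X_{S}) & \ge\sum_{j\in\mathcal{J}(S)}H(M_{j}\mid M^{j-1},X_{S}) &  & \text{by the chain rule}\\
 & =\sum_{j\in\mathcal{J}(S)}H(M_{j}\mid M^{j-1}) &  & \text{by conditional independence.}
\end{align*}
For a uniform subset $S$, each $j$ lies in $\mathcal{J}(S)$ with probability $1/4$. So $H(\Pi_{S}\mid X_{S}=y_{S})\ge nL/4$ for some
$S$ and $y_{S}$. At least half of the resulting values of $\Pi_{S}$ occur with one output $z$.
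\end{IEEEproof}

A sharper form of the next bound is known for polynomials over $\F_{2}$; see \cite{bhl}. We include a short proof of the form we need.

\begin{lem}
\label{lem:dim}Let $\U$ be a subset of a finite product set with $|\U|\ge2^{N}$, where $N$ is a positive integer. The real functions on
$\U$ that depend on at most $d$ coordinates span a space of dimension at least $\frac{1}{2}\sum_{i\le d}\binom{N}{i}$.
\end{lem}
\begin{IEEEproof}
Keep exactly $2^{N}$ points. Represent a point by the binary vector of indicators of the events ``coordinate $i$ equals $v$''. Apply a
uniform $\F_{2}$-linear map into $\F_{2}^{N}$. The expected number of colliding pairs is below $2^{N-1}$, so for some map the image
covers more than half of $\F_{2}^{N}$. By averaging, it covers at least half of some Hamming ball of radius $d$.

Polynomials of degree at most $d$ realize every $\F_{2}$-valued function on this ball: after its center is translated to zero, the
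matrix of multilinear monomials against points is unitriangular. Composition with a linear map does not raise the degree. Hence the
$0/1$ matrix that evaluates all products of at most $d$ indicators on $\U$ has rank at least $\frac{1}{2}\sum_{i\le d}\binom{N}{i}$ over
$\F_{2}$. Its rank over the reals is no smaller.
\end{IEEEproof}

The last lemma is due to \cite{gis}.

\begin{lem}
\label{lem:support}If two distributions on a finite product set have disjoint supports, and have equal marginals on every set of at most
$d$ coordinates, then each support has at least $2^{d}$ points.
\end{lem}
\begin{IEEEproof}
The case $d=0$ is trivial. If $d\ge1$, some coordinate is not constant, since otherwise the two distributions would be equal.
Conditioning on either of two of its values gives two distributions that satisfy the hypothesis with $d-1$. Apply induction.
\end{IEEEproof}

\section*{Appendix B}

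We prove the three bounds of Theorem~\ref{thm:lower} in turn. Take $S,y_{S},z,\U$ from Lemma~\ref{lem:cut}, and call $x$ \emph{admissible}
if $x_{S}=y_{S}$ and $f(x)=z$. By privacy, the records of any coalition inside $S$ have the same joint law on all admissible inputs.

\textbf{For the first bound:} Split $S$ into at most $\lceil n/t\rceil\le2n/t$ coalitions. The records of each take at most $2^{\rho}$
values on one admissible input, and the same values on all the others. Hence
\[
\frac{nL}{4}-1\le\log|\U|\le\frac{2n}{t}\rho,
\]
which gives $\rho\ge tL/8-1/2$.

\textbf{For the second bound:} We adapt the rank argument for sample spaces of limited independence \cite{abi}. We may assume $n>8t$.
Put $d=\lfloor t/2\rfloor\ge1$ and $N=\lfloor n/4\rfloor-1\ge n/8$. Let $\Phi:\U\to\mathbb{R}$ be a sum of functions of at most $d$ records
each. Then $\Phi^{2}$ is a sum of functions of at most $t$ records each, so $\mathbb{E}\,\Phi(\Pi_{S})^{2}$ is the same on all admissible
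inputs. Consequently, if $\Phi$ vanishes on the at most $2^{\rho}$ values that $\Pi_{S}$ takes on one admissible input, it vanishes on all of
$\U$. The space of such $\Phi$ thus has dimension at most $2^{\rho}$. By Lemma~\ref{lem:dim},
\[
2^{\rho}\ge\frac{1}{2}\left(\frac{N}{d}\right)^{d}\ge\frac{1}{2}\left(\frac{n}{4t}\right)^{d}\ge\left(\frac{n}{8t}\right)^{d}.
\]

\textbf{For the third bound:} We reveal records one at a time and count the randomness that is still hidden at each step. This is the
argument of \cite{gis}; what we add is a choice of parties that works for every $f$.

Restrict each party to two input values, and identify the restricted inputs with $\{0,1\}^{n}$. Lemma~\ref{lem:record} still applies, since
the protocol is unchanged. Let $F$ be a level set of $f$ that contains at least half of this cube. We choose distinct parties $a_{1},\dots,a_{t}$
and subcubes $Q_{0}=\{0,1\}^{n}\supset Q_{1}\supset\dots\supset Q_{t}$, where $Q_{j}$ is obtained from $Q_{j-1}$ by fixing $x_{a_{j}}$. We require
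that $F$ contain at least half of each $Q_{j}$, and that the following hold.
\begin{itemize}
\item[$(*)$] For every set $T$ of at most $t-j+1$ parties outside $\{a_{1},\dots,a_{j}\}$, some two inputs in $F\cap Q_{j-1}$ agree on $T$ and
differ at $a_{j}$.
\end{itemize}
To find $a_{j}$, try any party $a$ not yet chosen. If $(*)$ fails for some $T$, then $x_{a}$ is a function of $x_{T}$ on $F\cap Q_{j-1}$. The graph of
such a function is exactly half of $Q_{j-1}$, so it equals $F\cap Q_{j-1}$. There are $n-j+1>|T|+1$ parties not yet chosen, so one of them lies
outside $T\cup\{a\}$. Flipping its input preserves $F\cap Q_{j-1}$, so it satisfies $(*)$, and we take it as $a_{j}$. In either case, let $Q_{j}$ be a
half of $Q_{j-1}$, split along $x_{a_{j}}$, that contains at least as many points of $F$ as the other half.

By $(*)$ with $T=\emptyset$, both values $v\in\{0,1\}$ of $x_{a_{j}}$ occur in $F\cap Q_{j-1}$. By privacy, $(\Pi_{a_{1}},\dots,\Pi_{a_{j}})$ has a
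single law $\mu_{v}$ on all inputs in $F\cap Q_{j-1}$ with $x_{a_{j}}=v$, and the first $j-1$ records have the same law under $\mu_{0}$ and $\mu_{1}$.
Condition on any possible value of these $j-1$ records. Regard $\Pi_{a_{j}}$ as a tuple with one coordinate for each other party, containing the
messages exchanged with that party. The coordinates of $a_{1},\dots,a_{j-1}$ are now constant.

The two conditional laws of $\Pi_{a_{j}}$ have disjoint supports, by Lemma~\ref{lem:record}. They agree on every set $T$ of at most $t-j+1$ of the
remaining coordinates: the coalition $T\cup\{a_{1},\dots,a_{j-1}\}$ sees these coordinates and the conditioning, and cannot distinguish the two inputs
provided by $(*)$. By Lemma~\ref{lem:support}, each conditional law has at least $2^{t-j+1}$ points in its support.

On any input in $F\cap Q_{t}$, the tuple $(\Pi_{a_{1}},\dots,\Pi_{a_{t}})$ therefore takes at least
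\[
\prod_{j=1}^{t}2^{t-j+1}=2^{t(t+1)/2}
\]
values, and $\rho\ge t(t+1)/2$. Finally, $t\log n=t\log(n/(8t))+O(t^{2})$, so the three bounds together give $\rho=\Omega(tL+t\log n+t^{2})$.
This completes the proof of Theorem~\ref{thm:lower}.

\end{document}
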